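\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[THE SPERNER PROPERTY IN QUANTUM COHOMOLOGY]
{THE SPERNER PROPERTY IN QUANTUM COHOMOLOGY AND SUBSET SUMS ON THE CIRCLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the poset of quantum Schubert classes of every
cominuscule variety has the Sperner property, and we compute its
width. This is the quantum analogue of a theorem of Stanley. We then
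solve the Littlewood-Offord problem for separated points on the
circle, where the regular polygon turns out to be extremal.
\end{abstract}
\maketitle

\section{INTRODUCTION}

The width of a poset is the largest size of an antichain in it. A
graded poset is called Sperner if its width is the size of its largest
rank. Erd\H{o}s \cite{Er1} observed that this property bounds the
number of subset sums of real numbers which can lie in a short
interval, and so answered a question of Littlewood and Offord.

In 1980, Stanley \cite{St} deduced from the hard Lefschetz theorem
that the Schubert classes of a flag variety $G/P$ form a Sperner poset
under the Bruhat order (see also \cite{Pr}). The ordinary and the
maximal orthogonal Grassmannians gave him the solution of the problem
of Erd\H{o}s and Moser \cite{Er2}: among $n$ distinct real numbers, an
arithmetic progression has the most subsets with a common sum.

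Vaughan and Wooley \cite{VW} raised the Littlewood-Offord problem for
residues. Griggs \cite{Gr} solved it for summands which are prime to
the modulus and may be repeated. For distinct summands in a finite
abelian group there are recent anticoncentration estimates (\cite{KW},
\cite{NTV}), but these do not determine the maximum. Stanley's theorem
does not apply here, because the sums wrap around the circle.

\smallskip
In this paper, we treat the circle by passing to quantum cohomology.
Let $X$ be a cominuscule variety. Thus $X$ is a Grassmannian
$Gr(k,n),$ a Lagrangian Grassmannian $LG(n)=Sp_{2n}/P_n,$ an
orthogonal Grassmannian $OG(n)=SO_{2n+2}/P_{n+1},$ a quadric, or one
of $E_6/P_1$ and $E_7/P_7.$ Let $\cP(X)$ be the set of all classes
$q^a\sigma,$ where $a\in\Z$ and $\sigma$ is a Schubert class. We write
$x\leq y$ if $y$ occurs in the quantum product $\sigma_1^j\cdot x$ for
some $j\geq0,$ where $\sigma_1$ is the Schubert divisor. For $Gr(k,n)$
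this is the lattice of cylindric shapes (\cite{Po}, \cite{SS}).
Unimodality questions for related finite posets were posed in
\cite{LM}, but we know of no earlier determination of the width of
$\cP(X).$

The poset $\cP(X)$ is infinite and its rank sizes are periodic. For
$Gr(6,12)$ they repeat the pattern $80,75,78,76,78,75.$ There is no
hard Lefschetz theorem in this setting. For $Gr(5,12),$ all ranks have
$66$ elements, and still multiplication by $\sigma_1$ has a kernel.

\smallskip
Let $\cN(k,n)$ be the set of necklaces, that is, of rotation orbits of
$k$-subsets of $\Z_n=\Z/n\Z.$ With $\varphi$ the Euler function, put
$$B(k,n):=|\cN(k,n)|=\frac1n\sum_{d\mid\gcd(k,n)}\varphi(d)
\binom{n/d}{k/d},$$
$$Z(n):=\sum_{k\ \mathrm{odd}}B(k,n)
=\frac1{2n}\sum_{d\mid n,\ d\ \mathrm{odd}}\varphi(d)2^{n/d}.$$
Our main result (Theorem \ref{thm:all}) is that $\cP(X)$ is Sperner
for every cominuscule $X.$ Its width is the number of irreducible
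components of the curve $\operatorname{Spec}qH^*_{\C}(X).$ In
particular,
\begin{enumerate}
\item the width of $\cP(Gr(k,n))$ is $B(k,n),$
\item the width of $\cP(LG(n))$ is $Z(n+1),$
\item the width of $\cP(OG(n))$ is $Z(n).$
\end{enumerate}
For $Gr(k,n)$ we also bound unions of several antichains (Theorem
\ref{thm:A}).

\smallskip
Our second result (Theorem \ref{thm:circle}) concerns points
$a_1,...,a_n\in\R/\Z$ at mutual distances at least $\delta,$ and a
half-open arc of length $\delta.$
\begin{enumerate}
\item At most $B(k,n)$ of the $k$-subsets have their sum in the arc.
\item If the points are also at distance at least $\delta$ from $0,$
then at most $Z(n+1)$ of all $2^n$ subsets have their sum in the arc.
\end{enumerate}
These bounds are attained for all $k$ and $n,$ by $a_i=i/n$ and
$a_i=i/(n+1),$ respectively.

\smallskip
The proof works in the basis which diagonalizes quantum
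multiplication. For $Gr(k,n)$ this basis is indexed by sets of roots
of unity \cite{Ri}. The difficulty is that a sum of roots of unity can
vanish although the set has no rotational symmetry. We meet it with
order raising operators which move one element of a subset only if
certain other elements are present. These operators are not diagonal
in general. Their matrices become diagonal when restricted to the sets
whose first few power sums vanish, and only there do we need them.

Section \ref{sec:2} describes the posets. In Section \ref{sec:3}, we
reduce the covering of a periodic poset by chains to the order of
vanishing of a determinant, and state the theorem for $Gr(k,n).$
Section \ref{sec:4} contains three lemmas on roots of unity. In
Section \ref{sec:5}, we construct the operators and finish the case of
$Gr(k,n).$ The remaining varieties are treated in Section
\ref{sec:6}, and subset sums in Section \ref{sec:7}.

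\section{PRELIMINARIES}\label{sec:2}

\subsection{Notations}
A \emph{periodic poset} of period $N\geq1$ is a poset $\cP$ with a
strictly increasing function $\deg:\cP\to\Z$ and an order automorphism
$q,$ such that $\deg(qx)=\deg(x)+N$ and $q$ has finitely many orbits.
We denote the orbit of $x$ by $\bar x,$ and the set of orbits by
$\overline{\cP}.$ The \emph{ranks} of $\cP$ are the fibers of $\deg.$
Each rank is an antichain.

The group of $n$-th roots of unity is $\mu_n.$ For a necklace $O\in
\cN(k,n),$ let $d(O):=n/|O|$ be the order of its stabilizer. It
divides $\gcd(k,n).$ For an integer $t\geq1$ we set
$$B_t(k,n):=\sum_{O\in\cN(k,n)}\min(t,|O|),$$
so that $B_1(k,n)=B(k,n).$ For $f\in\C[s],$ the order of vanishing at
$s=0$ is $\ord f,$ with $\ord0=\infty.$

\subsection{The posets $\cP(X)$}\label{subsec:PX}
Let $X$ be cominuscule and let $N$ be the degree of the quantum
parameter $q.$ The structure constants of $qH^*(X)$ in the Schubert
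basis are nonnegative. Hence $\cP(X)$ is a periodic poset of period
$N,$ and its order is generated by the terms of the quantum Chevalley
formula \cite{FW}. We write $qH^*_{\C}(X):=qH^*(X)\otimes\C.$ The
algebra $qH^*_{\C}(X)/(q-1)$ is reduced. See \cite{Ri} for $Gr(k,n),$
\cite{Ch} for $LG(n)$ and $OG(n),$ and \cite{CMP3} for all cominuscule
varieties.

\subsection{Grassmannians}\label{subsec:Gr}
For $1\leq k\leq n,$ let
$$\cP(k,n):=\{(x_1,...,x_k)\in\Z^k\mid x_1<\cdots<x_k<x_1+n\},$$
with the componentwise order. This is a periodic poset of period $n,$
where
$$\deg(x):=\sum_{i=1}^k(x_i-i),\qquad qx:=(x_2,...,x_k,x_1+n).$$
Since $x<qx,$ every orbit is a chain. We identify the orbit $\bar x$
with the $k$-subset $\{x_1,...,x_k\}$ of $\Z_n.$

A \emph{unit move} increases one coordinate of $x$ by $1.$ On $\bar x$
it replaces an element $u$ by $u+1,$ and it is possible exactly when
$u+1\notin\bar x.$ If $k<n,$ the unit moves generate the order.
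Indeed, let $x<y,$ and extend the indices by $x_{i+k}=x_i+n$ and
$y_{i+k}=y_i+n.$ If $x_i<y_i$ and $x_i$ cannot move, then
$x_{i+1}=x_i+1<y_{i+1}.$ As $k<n,$ we eventually reach an index $j$
with $x_j<y_j$ at which a move is possible.

To a partition $\lambda$ in the $k\times(n-k)$ rectangle attach the
point with $x_i=\lambda_{k+1-i}+i.$ By the quantum Pieri rule
\cite{Be}, multiplication by $\sigma_1$ is the sum of all unit moves.
Therefore $\cP(Gr(k,n))=\cP(k,n)$ for $k<n.$

\begin{lemma}[\cite{RSW}]\label{lem:ranks}
The number of elements of degree $r$ in $\cP(k,n)$ is the number of
necklaces $O\in\cN(k,n)$ such that $d(O)$ divides $r.$
\end{lemma}

\begin{proof}
The first number is the coefficient of $y^{r}$ in the Gaussian
binomial coefficient $\binom nk_y$ reduced modulo $y^n-1.$ Its
equality with the second is the cyclic sieving theorem for
$k$-subsets in \cite{RSW}.
\end{proof}

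\subsection{Lagrangian and orthogonal Grassmannians}\label{subsec:LG}
The Schubert classes $\sigma_\lambda$ of $LG(n)$ and $\tau_\lambda$ of
$OG(n)$ are indexed by subsets $\lambda\subseteq\{1,...,n\}.$ Their
degree $|\lambda|$ is the sum of the elements of $\lambda.$ The degree
of $q$ is $n+1$ for $LG(n),$ and $2n$ for $OG(n),$ where we take
$n\geq2.$ By \cite{KT1} and \cite{KT2}, the terms of the quantum
Chevalley formula are given by the following moves.
\begin{enumerate}
\item Insert $1,$ if $1\notin\lambda.$
\item Replace $i\in\lambda$ by $i+1,$ if $i<n$ and $i+1\notin\lambda.$
\item For $LG(n)$: if $n\in\lambda,$ remove it and multiply by $q.$
\item For $OG(n)$: if $n-1,n\in\lambda,$ remove both and multiply by
$q.$
\end{enumerate}

\section{CHAINS AND DETERMINANTS}\label{sec:3}

Let $\cP$ be a periodic poset of period $N,$ and fix an integer
$t\geq1.$ We consider linear operators on the complex vector space
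with basis $\overline{\cP}.$

\begin{definition}
An operator $Y$ is \emph{raising of degree} $d\geq0$ if, whenever
$\bar y$ occurs in $Y\bar x,$ there are representatives $x\leq y$ with
$\deg(y)-\deg(x)=d.$ For $d=0$ this means that $Y$ is diagonal. A
polynomial $Y(s)$ with operator coefficients is \emph{admissible} if
it can be written as
$$Y(s)=s^NY_0+\sum_{d\geq1}s^{td}\,Y_d,$$
with $Y_d$ raising of degree $d.$ We call the exponent of $s$ in front
of $Y_d$ its \emph{weight}.
\end{definition}

The admissible polynomials form a vector space. The next lemma is a
periodic form of the use of order raising matrices in \cite{St} and
\cite{Ga}. Coverings by circuits, counted with their winding numbers,
are studied in \cite{BT}.

\begin{lemma}\label{lem:det}
Suppose that $Y(s)$ is admissible and $\ord\det Y(s)\leq Nw.$ Then
$\cP$ is the union of $f$ orbits and $c$ chains, for some $f$ and $c$
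with $f+tc\leq w.$ If $Y_0=0,$ we can take $f=0.$
\end{lemma}

\begin{proof}
Expand the determinant. We find a permutation $\pi$ of
$\overline{\cP}$ and integers $d_{\bar x}\geq0$ such that $\pi(\bar
x)$ occurs in $Y_{d_{\bar x}}\bar x$ for every $\bar x,$ and such that
the corresponding weights add up to at most $Nw.$ Let $f$ be the
number of orbits with $d_{\bar x}=0.$ They are fixed by $\pi.$

Let $\Gamma$ be any other cycle of $\pi.$ Since $q$ preserves the
order, $\Gamma$ lifts to a chain $x^0<x^1<\cdots<x^m=q^{a}x^0,$ where
$Na=\sum_{\bar x\in\Gamma}d_{\bar x}.$ The translates of this chain by
the powers of $q^a$ fit together into one chain $C.$ The $a$ chains
$C,qC,...,q^{a-1}C$ cover all the orbits in $\Gamma.$ If $c$ is the
sum of the numbers $a$ over these cycles, then the total weight is
$Nf+tNc.$
\end{proof}

\begin{theorem}\label{thm:A}
Let $1\leq k\leq n.$ A union of $t$ antichains of $\cP(k,n)$ meets at
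most $B_t(k,n)$ orbits. In particular, $\cP(k,n)$ is Sperner of width
$B(k,n).$
\end{theorem}

The second statement follows from the first and Lemma \ref{lem:ranks}
with $r=0,$ because an antichain meets each orbit at most once. The
first statement is trivial if $k=n$ or $t>n,$ since then
$B_t(k,n)=\binom nk.$ In Sections \ref{sec:4} and \ref{sec:5} we
therefore assume
$$1\leq k<n,\qquad1\leq t\leq n.$$
The proof will be completed in \ref{subsec:completion}.

\begin{remark}
Let $g=\gcd(k,n).$ If $t\leq n/g,$ or if $g$ is a prime power, then
the bound is attained by $t$ ranks. To see this, list the residues $r$
modulo $n$ in decreasing order of $\gcd(r,g).$ In both cases the first
$t$ of them include $\min(t,n/d)$ multiples of $d$ for every $d\mid
g,$ and Lemma \ref{lem:ranks} applies. We do not claim that the bound
is sharp for the other values of $t$ and $g.$
\end{remark}

\section{POWER SUMS OF ROOTS OF UNITY}\label{sec:4}

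For a $k$-subset $I$ of $\mu_n$ and $r\in\Z_n,$ put
$$p_r(I):=\sum_{z\in I}z^r,\qquad
\Sigma(I):=\{r\in\Z_n\mid p_r(I)\ne0\}.$$
Let $d(I)$ be the order of the stabilizer of $I$ in $\mu_n.$ Since
$0<k<n,$ it is a proper divisor of $n.$ Let $\ell_I(r)$ be the least
number of elements of $\Sigma(I),$ repetitions allowed, whose sum is
$r.$ We put $\ell_I(r)=\infty$ if there is no such sum.

\begin{lemma}\label{lem:spec}
\begin{enumerate}
\item The set $\Sigma(I)$ is stable under multiplication by the units
of $\Z_n.$ Hence $\ell_I(ur)=\ell_I(r)$ for every unit $u.$
\item The set $\Sigma(I)$ generates the subgroup $d(I)\Z_n.$
\item The least positive integer $D(I)$ with $p_{D(I)}(I)\ne0$ is a
proper divisor of $n$ and a multiple of $d(I).$
\end{enumerate}
\end{lemma}

\begin{proof}
The number $p_{ur}(I)$ is a Galois conjugate of $p_r(I),$ which gives
$(1).$ By Fourier inversion, $\omega\in\mu_n$ stabilizes $I$ if and
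only if $\omega^rp_r(I)=p_r(I)$ for all $r.$ This says that
$\omega^r=1$ for all $r\in\Sigma(I),$ and $(2)$ follows. By $(2)$ we
have $d(I)\mid D(I)$ and $D(I)<n.$ Every residue $r$ is a unit
multiple of $\gcd(r,n),$ so $(1)$ shows that $D(I)$ divides $n.$
\end{proof}

The next lemma says that sets with many vanishing power sums are far
apart.

\begin{lemma}\label{lem:sep}
Let $I\ne J$ be $k$-subsets of $\mu_n$ with $\prod_{z\in
I}z=\prod_{z\in J}z.$ If $D(I)\geq D$ and $D(J)\geq D,$ then
$|I\setminus J|\geq2D.$
\end{lemma}

\begin{proof}
The sets $I\setminus J$ and $J\setminus I$ have the same size
$m\geq1,$ the same product, and the same power sums $p_1,...,p_{D-1}.$
By Newton's identities their elementary symmetric functions $E_j$
agree for $0\leq j\leq D-1.$ For $m$ numbers of modulus one we have
$E_{m-j}=E_m\overline{E_j}.$ So the $E_j$ also agree for $j\geq
m-D+1.$ If $m\leq2D-1,$ all of them agree, and the two sets are equal.
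This is impossible, as they are disjoint and nonempty.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $d$ be a proper divisor of $n$ with $\ell_I(d)<\infty.$ Then
$d(I)$ divides $d,$ and
$$d(I)\,\bigl(\ell_I(d(I))+1\bigr)\leq d\,\bigl(\ell_I(d)+1\bigr).$$
\end{lemma}

\begin{proof}
The divisibility follows from Lemma \ref{lem:spec} $(2).$ For the
inequality we use induction on $d,$ and we may assume $d\ne d(I).$
Then some element of $\Sigma(I)$ is represented by a positive integer
$r$ which is not divisible by $d.$ Put $d'=\gcd(d,r),$ so that $d'\leq
d/2.$ Write $d=d'\alpha$ and $r=d'\beta,$ with $\alpha$ and $\beta$
coprime.

Let $c=2$ if $\alpha$ and $\beta$ are both odd, and $c=1$ otherwise.
Then $u\alpha+c\beta$ is odd for every odd $u.$ An odd prime cannot
divide both $\alpha+c\beta$ and $-\alpha+c\beta.$ By the Chinese
remainder theorem, we can therefore choose an odd integer $u,$
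congruent to $1$ or $-1$ modulo each odd prime factor of $n,$ such
that $u\alpha+c\beta$ is prime to $n.$ Then $u$ is a unit of $\Z_n,$
and $ud+cr$ is a unit multiple of $d'.$ Lemma \ref{lem:spec} $(1)$
gives $\ell_I(d')\leq\ell_I(d)+2.$ Since $\ell_I(d)\geq1,$ we obtain
$$d'\bigl(\ell_I(d')+1\bigr)\leq\frac d2\bigl(\ell_I(d)+3\bigr)\leq
d\bigl(\ell_I(d)+1\bigr).$$
Now apply the induction hypothesis to $d'.$
\end{proof}

\section{RAISING OPERATORS IN THE FOURIER BASIS}\label{sec:5}

\subsection{The operators}
Give $\C^{\Z_n}$ the Hermitian form, linear in the first variable, for
which the standard basis $e_x,$ $x\in\Z_n,$ is orthonormal. Let
$V:=\wedge^k\C^{\Z_n}.$ For each $k$-subset $S\subset\Z_n$ choose an
ordering, and let $e_S$ be the corresponding wedge product. This
identifies $V$ with the vector space with basis $\overline{\cP(k,n)}.$
The choice of signs has no effect on which operators are raising.

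Let $T$ be the operator induced on the exterior algebra by $e_x\mapsto
e_{x+1}.$ For a sequence $u=(u_1,...,u_l)$ in $\Z_n,$ let
$\varepsilon_u$ be left multiplication by $e_{u_1}\wedge\cdots\wedge
e_{u_l},$ and let $\varepsilon_u^*$ be its adjoint. For two sequences
$u$ and $v$ of the same length, define an operator on $V$ by
$$M(u,v):=\sum_{x\in\Z_n}T^x\varepsilon_v\,\varepsilon_u^*\,T^{-x}.$$

\begin{definition}
Let $d$ be a proper divisor of $n.$ A \emph{path of length $l$ to $d$}
is a sequence $b=(b_0,...,b_l)$ of distinct elements of $\Z_n$ with
$b_0=0$ and $b_l=d.$ We put
$$Y_b:=M\bigl((b_0,...,b_{l-1}),(b_1,...,b_l)\bigr),\qquad
G_d:=\frac{k^2}{n}\,\mathrm{Id}-M\bigl((0,d),(0,d)\bigr).$$
\end{definition}

\begin{lemma}\label{lem:raising}
If $b$ is a path to $d,$ then $Y_b$ is raising of degree $d.$ The
operator $G_d$ is raising of degree $0.$
\end{lemma}

\begin{proof}
The operator $G_d$ is diagonal in the basis $e_S.$ The summand of
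$Y_b$ with index $x$ kills $e_S,$ unless $S$ contains
$x+b_0,...,x+b_{l-1}$ and does not contain $x+d.$ In that case it
gives $\pm e_{S'},$ where $S'$ is $S$ with $x$ replaced by $x+d.$

We can pass from $S$ to $S'$ by $d$ unit moves. Move the last element
of $S$ among $x,x+1,...,x+d-1$ forward to $x+d,$ then move the
preceding one to the place just vacated, and so on, ending with $x.$
Each unit move lifts to $\cP(k,n)$ and raises the degree by one.
\end{proof}

\subsection{Matrix coefficients}
For $z\in\mu_n,$ let $f_z:=n^{-1/2}\sum_xz^{-x}e_x.$ For a subset
$I\subseteq\mu_n,$ let $f_I$ be the wedge product of the $f_z$ with
$z\in I,$ in some fixed order. The $f_I$ with $|I|=k$ form an
orthonormal basis of $V,$ and $Tf_I=(\prod_{z\in I}z)f_I.$

\begin{proposition}\label{prop:entries}
Let $u$ and $v$ be sequences of length $l,$ and let $I,J$ be
$k$-subsets of $\mu_n.$
\begin{enumerate}
\item We have $\langle M(u,v)f_I,f_I\rangle
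=n^{1-l}\det\bigl[p_{v_j-u_i}(I)\bigr]_{1\leq i,j\leq l}.$
\item If $I\ne J,$ $D(I)\geq D,$ $D(J)\geq D$ and $l\leq2D-1,$ then
$\langle M(u,v)f_I,f_J\rangle=0.$
\end{enumerate}
\end{proposition}

\begin{proof}
Since $f_I$ and $f_J$ are eigenvectors of the unitary operator $T,$
the coefficient $\langle M(u,v)f_I,f_J\rangle$ is zero if the products
of $I$ and $J$ differ. Otherwise it equals
$n\langle\varepsilon_u^*f_I,\varepsilon_v^*f_J\rangle.$ We have
\begin{equation}\label{eq:contract}
\varepsilon_u^*f_I=n^{-l/2}\sum_{L\subseteq I,\ |L|=l}
\pm\det\bigl[z^{-u_i}\bigr]_{z\in L,\,1\leq i\leq l}\;f_{I\setminus L},
\end{equation}
where the sign is defined by $f_I=\pm f_L\wedge f_{I\setminus L}$ and
does not depend on $u.$ Hence
$$\langle\varepsilon_u^*f_I,\varepsilon_v^*f_I\rangle
=n^{-l}\sum_{L}\det\bigl[z^{-u_i}\bigr]_{z\in L,\,i}\,
\det\bigl[z^{v_j}\bigr]_{z\in L,\,j},$$
and $(1)$ follows from the Cauchy-Binet formula. Equation
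$(\ref{eq:contract})$ also shows that
$\langle\varepsilon_u^*f_I,\varepsilon_v^*f_J\rangle=0$ when
$|I\setminus J|>l.$ So $(2)$ follows from Lemma \ref{lem:sep}.
\end{proof}

\begin{corollary}\label{cor:diag}
Let $I$ be a $k$-subset of $\mu_n,$ and $d$ a proper divisor of $n.$
\begin{enumerate}
\item If $b$ is a path of length $l$ to $d$ and $\langle
Y_bf_I,f_I\rangle\ne0,$ then $\ell_I(d)\leq l.$
\item If $l=\ell_I(d)$ is finite, then there is a path $b$ of length
$l$ to $d$ with $\langle Y_bf_I,f_I\rangle\ne0.$
\item We have $\langle G_df_I,f_I\rangle=|p_d(I)|^2/n.$
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:entries} $(1),$
\begin{equation}\label{eq:path}
\langle Y_bf_I,f_I\rangle
=n^{1-l}\det\bigl[p_{b_j-b_{i-1}}(I)\bigr]_{1\leq i,j\leq l}.
\end{equation}
If this is nonzero, then for some permutation $\pi$ all the
differences $b_{\pi(i)}-b_{i-1}$ lie in $\Sigma(I).$ Their sum is
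$b_l-b_0=d,$ which proves $(1).$

For $(2),$ write $d=r_1+\cdots+r_l$ with $r_i\in\Sigma(I),$ and put
$b_i=r_1+\cdots+r_i.$ By the minimality of $l,$ the $b_i$ are
distinct, and $b_j-b_{i-1}=r_i+\cdots+r_j$ is not in $\Sigma(I)$ when
$j>i.$ So the matrix in $(\ref{eq:path})$ is triangular, with the
nonzero entries $p_{r_i}(I)$ on its diagonal.

For $(3),$ the determinant attached to $u=v=(0,d)$ is
$k^2-|p_d(I)|^2.$
\end{proof}

\begin{remark}
Let $n=12,$ $\zeta=e^{2\pi i/12}$ and
$I=\{1,\zeta^4,\zeta^8,\zeta,\zeta^7\},$ the union of a triangle and a
diameter. Then $d(I)=1$ but $p_1(I)=0.$ Such sets produce the kernel
of $\sigma_1$ for $Gr(5,12).$ Since $p_3(I)$ and $p_{-2}(I)$ are
nonzero, the path $b=(0,3,1)$ gives an operator of degree one with
$\langle Y_bf_I,f_I\rangle\ne0.$ It moves an element from $x$ to $x+1$
only when $x+3$ is present.
\end{remark}

\subsection{Completion of the proof of Theorem \ref{thm:A}}
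\label{subsec:completion}
Put $w(I):=\min(t\,d(I),n).$ For a family $\cR$ of $k$-subsets of
$\mu_n$ and an operator $Y,$ let $Y[\cR]$ be the matrix $[\langle
Yf_I,f_J\rangle]_{I,J\in\cR}.$

\begin{lemma}\label{lem:step}
Let $\cR$ be nonempty. There are a nonempty subfamily $\cH\subseteq
\cR$ and an admissible $Y(s)$ with the following properties. The
matrix $Y(s)[\cR]$ is diagonal, its entry at $I$ is zero for $I\notin
\cH,$ and its entry at $I$ has order at most $w(I)$ for $I\in\cH.$
\end{lemma}

\begin{proof}
Let $D$ be the minimum of $D(I)$ over $\cR.$ Let $\cF$ be the finite
list consisting of the following operators.
\begin{enumerate}
\item[(a)] The $Y_b,$ for all paths $b$ of length $l$ to a proper
divisor $d$ of $n$ such that $d(l+1)\leq2D$ and $td\leq n.$ Such an
operator has weight $td.$
\item[(b)] The operator $G_D,$ if $D\geq2.$ It has weight $n.$
\end{enumerate}
In (a) we have $l\leq2D-1,$ and in (b) we have $2\leq2D-1.$ By
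Proposition \ref{prop:entries} $(2),$ the matrix $F[\cR]$ is diagonal
for every $F\in\cF.$ Say that $F$ \emph{detects} $I$ if $\langle
Ff_I,f_I\rangle\ne0,$ and let $\cH$ be the set of $I\in\cR$ which are
detected by some member of $\cF.$ We claim that $\cH$ is nonempty, and
that each $I\in\cH$ is detected by a member of weight $w(I).$

First note that if
\begin{equation}\label{eq:good}
d(I)\bigl(\ell_I(d(I))+1\bigr)\leq2D\qquad\text{and}\qquad
t\,d(I)\leq n,
\end{equation}
then Corollary \ref{cor:diag} $(2),$ applied to $d(I),$ gives an
operator of type (a) which detects $I$ and has weight $t\,d(I)=w(I).$

Suppose that $I$ is detected by an operator $Y_b$ of type (a). Then
$\ell_I(d)\leq l$ by Corollary \ref{cor:diag} $(1),$ and Lemma
\ref{lem:descent} gives both inequalities of $(\ref{eq:good}).$

Suppose next that $p_D(I)\ne0.$ Then $\ell_I(D)=1,$ so Lemma
\ref{lem:descent} gives the first inequality of $(\ref{eq:good}).$ If
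the second one holds, we are done. If it fails, then $w(I)=n,$ and
$d(I)\geq2$ because $t\leq n.$ As $d(I)$ divides $D,$ the operator
$G_D$ belongs to $\cF.$ It has weight $n,$ and it detects $I$ by
Corollary \ref{cor:diag} $(3).$

Every set detected by $G_D$ has $p_D(I)\ne0,$ and some member of $\cR$
has $p_D(I)\ne0$ by the choice of $D.$ This proves the claim. Now take
$$Y(s)=\sum_{F\in\cF}c_F\,s^{\mathrm{weight}(F)}F.$$
It is admissible by Lemma \ref{lem:raising}. For $I\in\cH,$ the
coefficient of $s^{w(I)}$ in its entry at $I$ is a nonzero linear form
in the constants $c_F.$ We choose these constants so that none of
those linear forms vanishes.
\end{proof}

\begin{proposition}\label{prop:minor}
For every family $\cR$ there is an admissible $Y(s)$ such that
$$\ord\det Y(s)[\cR]\leq\sum_{I\in\cR}w(I).$$
\end{proposition}

\begin{proof}
We use induction on $|\cR|,$ the empty determinant being $1.$ Take
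$\cH$ and $Y(s)$ from Lemma \ref{lem:step}, and let $Y'(s)$ be given
by the induction hypothesis for $\cR\setminus\cH.$ Consider
$$\Delta(c,s):=\det\bigl(cY(s)+Y'(s)\bigr)[\cR]\in\C[c,s].$$
The variable $c$ occurs only in the diagonal entries indexed by $\cH.$
So the coefficient of $c^{|\cH|}$ in $\Delta$ is
$$\det Y'(s)[\cR\setminus\cH]\cdot\prod_{I\in\cH}\langle
Y(s)f_I,f_I\rangle.$$
Its order $m$ is at most $\sum_{I\in\cR}w(I).$ Hence the coefficient
of $s^m$ in $\Delta$ is a nonzero polynomial in $c.$ If $c\in\C$ is
not a root of it, then $cY(s)+Y'(s)$ has the required property.
\end{proof}

Apply the proposition to the family of all $k$-subsets of $\mu_n.$ The
minor is then the determinant of $Y(s)$ on $V.$ The rotation orbits in
this family are the necklaces, so
$$\ord\det Y(s)\leq\sum_{O\in\cN(k,n)}|O|\,
\min\Bigl(\frac{tn}{|O|},n\Bigr)=n\,B_t(k,n).$$
By Lemma \ref{lem:det}, $\cP(k,n)$ is the union of $f$ orbits and $c$
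chains with $f+tc\leq B_t(k,n).$ A union of $t$ antichains has at most
$t$ elements in each chain. It therefore meets at most $f+tc$ orbits,
and Theorem \ref{thm:A} is proved. \qed

\section{THE OTHER COMINUSCULE VARIETIES}\label{sec:6}

\subsection{Case of $LG(n)$}

\begin{proposition}\label{prop:LG}
The poset $\cP(LG(n))$ has width $Z(n+1),$ and it has $Z(n+1)$
elements of degree $0.$
\end{proposition}

\begin{proof}
Let $k\leq n+1$ be odd and let $x\in\cP(k,n+1).$ Let $\lambda\subseteq
\{1,...,n\}$ represent the nonzero elements of $\bar x,$ and define
$a\in\Z$ by $\sum x_i=|\lambda|+(n+1)a.$ Exactly one of $\lambda$ and
$\lambda\cup\{0\}$ has odd size. Hence $x\mapsto q^a\sigma_\lambda$ is
a bijection
$$\bigsqcup_{k\ \mathrm{odd}}\cP(k,n+1)\longrightarrow\cP(LG(n)),$$
and it commutes with $q.$ The unit moves $0\to1,$ $i\to i+1$ and
$n\to0$ become the moves $(1),$ $(2)$ and $(3)$ of \ref{subsec:LG}. So
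the map preserves the order on each piece with $k\leq n.$ The piece
with $k=n+1,$ if it occurs, is a single orbit. Its image is a chain,
since $q$ occurs in $\sigma_1^{n+1}.$

By Theorem \ref{thm:A}, an antichain of $\cP(LG(n))$ thus has at most
$\sum_{k\ \mathrm{odd}}B(k,n+1)=Z(n+1)$ elements. The elements of
degree $0$ come from the ranks of degree $-k(k+1)/2$ in the posets
$\cP(k,n+1).$ For odd $k$ this degree is divisible by $k,$ and so by
every $d(O).$ By Lemma \ref{lem:ranks} that rank has $B(k,n+1)$
elements.
\end{proof}

\subsection{Case of $OG(n)$}

\begin{proposition}\label{prop:OG}
There is a degree preserving isomorphism of posets
$\cP(OG(n))\cong\cP(LG(n-1)).$
\end{proposition}

\begin{proof}
Send $q^a\tau_\lambda$ to $q^{2a}\sigma_\lambda$ if $n\notin\lambda,$
and to $q^{2a+1}\sigma_{\lambda\setminus\{n\}}$ if $n\in\lambda.$ This
is a degree preserving bijection. If $n-1\in\lambda,$ then exactly one
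of the move $n-1\to n$ and the move $(4)$ is available in $OG(n),$ and
it corresponds to the move $(3)$ in $LG(n-1).$ All other moves are the
same on the two sides.
\end{proof}

\subsection{Quadrics and the exceptional varieties}\label{subsec:exc}
Let $X$ be a quadric of dimension $m\geq3,$ so that $N=m.$ A rank of
$\cP(X)$ has two elements if its degree is congruent modulo $m$ to $0$
or, for even $m,$ to $m/2.$ Every other rank has one element. By the
quantum Chevalley formula, any two elements of consecutive degrees are
comparable. So every antichain lies in one rank, and the width is $2.$

For the two exceptional varieties we use the presentations in
\cite{CMP1}. The algebra $A=qH^*_{\C}(X)/(q-1)$ has dimension $27$ for
$E_6/P_1,$ where $N=12,$ and dimension $56$ for $E_7/P_7,$ where
$N=18.$ Setting $\sigma_1=0$ in those presentations gives
$$A/(\sigma_1)=\C[\sigma]/(\sigma^3-1)\qquad\text{and}\qquad
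A/(\sigma_1)=\C[\sigma]/(\sigma^2-1),$$
where $\sigma$ is a Schubert class of degree $e=4$ and $e=9,$
respectively.

The class $\sigma$ occurs in $\sigma_1^e,$ and the structure constants
are nonnegative. Hence multiplication by $\sigma$ on $A$ is raising of
degree $e,$ and multiplication by $s\sigma_1+s^e\sigma$ is admissible
for $t=1.$ Since $A$ is reduced, its determinant is the product of the
values of $s\sigma_1+s^e\sigma$ at the points of
$\operatorname{Spec}A.$ The order of this product is
$$24+3\cdot4=3N\qquad\text{and}\qquad54+2\cdot9=4N,$$
respectively. By Lemma \ref{lem:det}, $\cP(X)$ is the union of $3$
chains in the first case and of $4$ chains in the second. On the other
hand, $E_6/P_1$ has two Schubert classes of degree $12,$ and $E_7/P_7$
has three of degree $18.$ Together with the unit class, they give $3$
and $4$ elements of degree $0.$

\begin{theorem}\label{thm:all}
For every cominuscule variety $X,$ the elements of degree $0$ form an
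antichain of maximum size in $\cP(X).$ Thus $\cP(X)$ is Sperner. Its
width is the number of irreducible components of
$\operatorname{Spec}qH^*_{\C}(X).$
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:A}, Propositions
\ref{prop:LG} and \ref{prop:OG}, and the discussion above. The graded
ring $qH^*_{\C}(X)$ is finite and free over $\C[q].$ So the components
of its spectrum are the closures of the $\C^*$-orbits on which
$q\ne0,$ and they correspond to the $\mu_N$-orbits in the fiber $q=1.$
This fiber is reduced by \ref{subsec:PX}. The number of its orbits is
therefore the dimension of the space of $\mu_N$-invariant functions on
it. The Schubert classes of degree divisible by $N$ form a basis of
that space, and they correspond to the elements of degree $0$ in
$\cP(X).$
\end{proof}

\section{SUBSET SUMS ON THE CIRCLE}\label{sec:7}

For $a\in\R/\Z,$ let $\|a\|$ be its distance from $0.$ A
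\emph{$\delta$-arc} is the image in $\R/\Z$ of an interval
$[c,c+\delta),$ where $\delta>0.$ Given $a_1,...,a_n\in\R/\Z$ and
$S\subseteq\{1,...,n\},$ we write $a(S):=\sum_{i\in S}a_i.$ We pass
from antichains to sums by the argument of Erd\H{o}s \cite{Er1},
carried out on the universal cover of the circle.

\begin{theorem}\label{thm:circle}
Let $n\geq2,$ and suppose that $\|a_i-a_j\|\geq\delta$ for all
$i\ne j.$
\begin{enumerate}
\item Let $1\leq k\leq n.$ A union of $t$ $\delta$-arcs contains
$a(S)$ for at most $B_t(k,n)$ subsets $S$ of size $k.$ In particular,
one $\delta$-arc contains $a(S)$ for at most $B(k,n)$ of them.
\item If also $\|a_i\|\geq\delta$ for all $i,$ then a $\delta$-arc
contains $a(S)$ for at most $Z(n+1)$ subsets $S.$
\item If, in addition to the assumptions of $(2),$
$\|a_i+a_j\|\geq\delta$ for all $i\ne j,$ then a $\delta$-arc contains
$a(S)$ for at most $Z(n)$ subsets $S.$
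\end{enumerate}
The three bounds for one arc are attained by $a_i=i\delta,$ with
$\delta=1/n,$ $1/(n+1)$ and $1/(2n),$ respectively.
\end{theorem}

\begin{proof}
For $(1),$ renumber the points and choose real representatives
$a_1<\cdots<a_n<a_1+1.$ Extend the sequence by $a_{i+n}=a_i+1,$ so
that $a_{i+1}-a_i\geq\delta$ for all $i\in\Z.$ For $x\in\cP(k,n)$ put
$$h(x):=a_{x_1}+\cdots+a_{x_k}.$$
If $x<y,$ then $h(y)\geq h(x)+\delta.$ So $h^{-1}([c,c+\delta))$ is an
antichain. Since $h(qx)=h(x)+1,$ it meets the orbit $\bar x$ exactly
when $a(\bar x)$ lies in the arc determined by $[c,c+\delta).$ Now
apply Theorem \ref{thm:A}.

For $(2),$ take representatives $0<a_1<\cdots<a_n<1,$ and put
$h(q^m\sigma_\lambda):=m+\sum_{i\in\lambda}a_i$ on $\cP(LG(n)).$ The
moves $(1),$ $(2)$ and $(3)$ of \ref{subsec:LG} increase $h$ by $a_1,$
$a_{i+1}-a_i$ and $1-a_n,$ each of which is at least $\delta.$ The
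argument above applies, with Proposition \ref{prop:LG} in place of
Theorem \ref{thm:A}.

For $(3),$ note that replacing $a_i$ by $-a_i$ preserves the
assumptions and translates the multiset of all subset sums. So we may
take $0<a_1<\cdots<a_n\leq\frac12.$ Define $h$ on $\cP(OG(n))$ by the
same formula. The move $(4)$ increases it by
$1-a_{n-1}-a_n\geq\delta,$ and we use Propositions \ref{prop:OG} and
\ref{prop:LG}.

In each of the three examples, $h$ is $\delta$ times the degree, up to
an additive constant. For a suitable $c$ the antichain is then the
rank of degree $0.$
\end{proof}

\begin{remark}
A finitely generated abelian group with cyclic torsion subgroup embeds
in $\R/\Z.$ Taking $\delta$ small, we obtain the same bounds for the
number of subsets with a given sum in any cyclic group, or with a
given product in the multiplicative group of any field. The extremal
family in $(2)$ is the Varshamov-Tenengolts code $VT_0(n).$ It is
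therefore a largest binary code of length $n$ among those defined by
one congruence with distinct nonzero coefficients, whatever the
modulus. This does not decide the conjecture in \cite{Sl} that
$VT_0(n)$ is optimal among all single-deletion-correcting codes.
\end{remark}

\end{document}
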